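\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem*{defi}{Definition}
\newtheorem{remk}[theo]{Remark}

\begin{document}

\title[The random wind-tree model with trees of all sizes]{The random wind-tree model with trees of all sizes: diffusion rates, retracing, recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider wind-tree billiards in $\R^d$, $d\ge2$, whose right-angled obstacles form a Poisson process of fixed law. When small obstacles are sufficiently abundant, we compute the diffusion rate exactly. It equals $(1-f)/2$, where $f$ is the probability that one obstacle sends a ray straight back. The upper bound holds at every density and the lower bound at small density. Squares and cubes give the normal rate $1/2$. Obstacles with concave corners give subdiffusion, by the retracing mechanism of Hauge and Cohen, and can make the flow recurrent in dimension three. For equal overlapping squares at random lattice sites, the same mechanism rules out a Brownian limit.
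\end{abstract}

\keywords{Billiards, wind-tree model, random media, abnormal diffusion, recurrence}
\subjclass[2020]{37C83, 60K37, 82C41}

\maketitle

\section{Introduction}

The wind-tree model goes back to the 1912 encyclopedia article of Paul and Tatiana Ehrenfest \cite{EhEh}. It is the billiard in the complement of parallel squares, the trees, scattered at random in the plane. The basic question is how far the particle travels in time $t$.

For periodic forests the answer is known. After the work of Hardy and Weber \cite{HaWe} on special directions, Hubert, Leli\`evre and Troubetzkoy \cite{HLT} proved recurrence and logarithmic escape rates for dense sets of parameters, and suggested that the true rate might be a power of $t$. Recurrence for all rectangles is due to Avila and Hubert \cite{AvHu}, and the power $2/3$ was found by Delecroix, Hubert and Leli\`evre \cite{DHL}. Delecroix and Zorich \cite{DeZo} computed the power for trees with concave corners, and showed that it tends to $0$ as the number of corners grows. These results all rely on a compact translation surface.

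A random forest has no such surface, and the expected picture comes from kinetic theory. Hauge and Cohen \cite{HaCo} observed that a concave corner, such as the one formed by two overlapping squares, makes the particle retrace its own path. They predicted normal diffusion without such corners and abnormal diffusion with them. This was seen numerically \cite{WoLa}, and van Beijeren and Hauge \cite{BeHa} derived heuristically a mean square displacement $t^{1-4\varrho/3}$ at small reduced density $\varrho$. The rigorous results known to us concern either Baire generic forests \cite{Tr}, \cite{MaTr}, or limits in which the trees shrink to points \cite{Ga}, \cite{LuTo} (see \cite{LuMa} for the periodic case). In the latter, the time of observation is bounded in terms of the size of the trees.

In this paper we fix the law of the forest, let $t$ tend to infinity, and determine the diffusion rate for a class of Poisson forests with trees of all sizes.

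\subsection{Statement of results}

Fix $d\ge2$ and a unit vector $v\in\R^d$ with no zero coordinate. Let $\Gamma=\{\pm1\}^d$ act by changing signs of coordinates. We write $F_i$ for the change of the $i$-th sign, $J=-\Id$, and $\Gamma'=\Gamma\setminus\{\Id,J\}$. The possible velocities form the set $V=\Gamma v$.

A \emph{staircase} is a finite union of axis-parallel boxes centered at the origin, of diameter at most $1$. Let $\pi$ be a probability measure on a finite set of staircases. A ray with velocity $v$ which hits a staircase leaves it with velocity $gv$, for some $g\ne\Id$. Let $\sigma_g$ be the $(d-1)$-dimensional cross-section of these rays, averaged over $\pi$, and set
$$\sigma=\sum_{g\neq\Id}\sigma_g,\qquad p_g=\sigma_g/\sigma,\qquad f=p_J.$$
Thus $f$ is the \emph{probability of reversal}. It is $0$ for squares and cubes, and $1/2$ for the Greek cross and slope $1$ (see the Appendix).

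The sizes are described by a nondecreasing right-continuous function $\kappa$ on $(0,1]$, with $\kappa(0+)=0$, which is $C^1$ with $\kappa'>0$ near $0$. The \emph{forest} $\omega$ is the Poisson process of trees $z+sP$ with intensity
$$dz\otimes s^{1-d}\,d\kappa(s)\otimes\pi(dP).$$
Trees may overlap. Those of size at most $s$ are met at rate $\sigma\kappa(s)$. We call $\rho=\kappa(1)$ the \emph{density}. The abundance of small trees is expressed by the condition
\begin{equation}
s\,\kappa'(s)=O\bigl(\kappa(s)^A\bigr)\quad\text{as } s\to0. \tag{$H_A$}
\end{equation}
The function $\kappa(s)=\rho\,(\log(e/s))^{-\alpha}$ satisfies $(H_{1+1/\alpha})$, and the function $\kappa(s)=\rho/\log\log(e^e/s)$ satisfies $(H_A)$ for all $A$. The condition concerns only small sizes, so trees of size $1$ may carry nearly all of the density.

We condition on the origin lying in no tree, and start the particle there with a uniform velocity in $V$. Its position $X_t$ is almost surely well defined (subsection \ref{ss:trunc}). Set $D_t=\max_{t'\le t}|X_{t'}|$.

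\begin{theo}\label{thm:rate}
Suppose that $(H_A)$ holds for all $A$. Then:
\begin{itemize}
\item at every density, $\E D_t^2\le t^{1-f+o(1)}$ and, almost surely,
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}\frac{\log D_t}{\log t}\le\frac{1-f}{2};
\end{equation}
\item for every $\e>0$ there is $\rho_0=\rho_0(\e,d,v)>0$ such that, if $\rho\le\rho_0$, equality holds in \eqref{eq:rate} with probability at least $1-\e$, and
$$\E D_t^2=t^{1-f+o(1)},\qquad \frac1t\int_0^t\E|X_{t'}|^2\,dt'=t^{1-f+o(1)}.$$
\end{itemize}
\end{theo}

One cannot take $\e=0$, since the trees enclose the origin with positive probability.

For trees of a single size we have a weaker result. Fix an integer $m\ge1$, and let each point of $\Z^2$ be, independently with probability $p>0$, the lower left corner of an $m\times m$ tree. Take $p$ so small that $(0,1)^2$ lies in an unbounded component of the table with positive probability, and condition on this event. Start the particle uniformly in $(0,1)^2\times V$.

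\begin{theo}\label{thm:lattice}
In this model, if the slope of $v$ is irrational, there is no normalization $b_T\to\infty$ for which $(X_{Tt}/b_T)_{0\le t\le1}$ converges in law to a nondegenerate planar Brownian motion.
\end{theo}

As in \cite{HLT}, a flow is \emph{recurrent} if almost every point comes back to each of its neighborhoods at arbitrarily large times.

\begin{coro}\label{coro}
In the setting of Theorem \ref{thm:rate}:
\begin{itemize}
\item for $d=2$ and slope $1$, every number in $(0,1/2]$ is the diffusion rate of some forest;
\item if $f>1-2/d$, the billiard flow with velocities in $V$ is recurrent for almost every forest. This happens for some forests in $\R^3$ with positive diffusion rate.
\end{itemize}
\end{coro}

Theorem \ref{thm:rate} comes from a comparison with a Markov process. The \emph{label} of a tree of size $s$ is $\sigma\kappa(s)$. Let $\omega^w$ be the forest of trees with label greater than $w$. Given rates $a_g\ge0$, $g\in\Gamma'$, the \emph{flight} in $\omega^w$ follows the billiard flow of $\omega^w$, except that its velocity is multiplied by $g$ at the times of an independent Poisson process of rate $a_g$. We call these changes \emph{flips}. The flight starts as $X$ does, conditioned on the origin lying in no tree of $\omega^w$.

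\begin{theo}\label{thm:compare}
Suppose that $(H_A)$ holds with $A>30$. For small $\lambda>0$ set
$$u=\lambda^{30/A},\qquad k=\lambda^{1-f}(\lambda+u)^f.$$
There are rates $a_g\ge p_gu$, with sum at most $u$, such that the flight $Y$ in $\omega^u$ satisfies
$$\bigl|\E e^{i\xi\cdot X_\tau}-\E e^{i\xi\cdot Y_{\tau'}}\bigr|\le C\lambda^8(1+|\xi|)\qquad\text{for all }\xi\in\R^d.$$
Here $\tau$ and $\tau'$ are exponential times of rates $\lambda$ and $k$, independent of everything else.
\end{theo}

So the billiard at time $t$ looks like a Markov flight at time about $t^{1-f}$. From this we obtain the following more general form of Theorem \ref{thm:rate}.

\begin{theo}\label{thm:finiteA}
Suppose that $(H_A)$ holds with $A>30$, and set $\beta_\pm=(1-f)/2\pm30/A$. Then:
\begin{itemize}
\item for every $\beta>\beta_+$, $\PP(D_t>t^\beta)=O(t^{-7})$;
\item for every $\e>0$ there is $\rho_0(\e,d,v)>0$ such that, if $\rho\le\rho_0$ and $\beta<\beta_-$, then for all large $t$
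$$\PP(D_t\ge t^\beta)\ge1-\e,\qquad \frac1t\int_0^t\E|X_{t'}|^2\,dt'\ge t^{2\beta}.$$
\end{itemize}
\end{theo}

\begin{remk}
We do not prove the prediction of \cite{HaCo} and \cite{BeHa} for a Poisson process of equal squares, and we do not obtain a limit law. Our Poisson forests have infinitely many trees in every ball, and $(H_A)$ with $A>1$ excludes the power laws $\kappa(s)=s^\alpha$. The rate $1/2$ that we find for overlapping squares does not contradict the prediction, because the small squares interrupt the retracing caused by the large ones.
\end{remk}

\subsection{Reader's guide}

The exponent can be guessed by looking at the smallest tree hit before time $t$. It is hit at a uniform time $t'$. With probability $f$ it sends the particle back along its path, and the displacement is that of a path of duration $|2t'-t|$. Otherwise it cuts the path into two roughly uncorrelated pieces. The mean square displacement $\Delta$ should therefore satisfy $t\Delta(t)=(2-f)\int_0^t\Delta$, which gives $\Delta(t)=ct^{1-f}$.

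The proof removes the trees in increasing order of size and replaces them by flips. Reversals cannot be replaced by noise, since a reversed flight would meet the small trees again. Instead, an exact identity converts them into a change of the clock (Lemma \ref{lem:identity}). This is the main point of the paper. The resulting flight is estimated in section \ref{s:finiteA}.

Trading small scales for noise is in the spirit of Lindeberg's method and of the work of Armstrong and Vicol \cite{ArVi}. Discarding recollisions goes back to Gallavotti \cite{Ga}. The operator estimates of section \ref{s:finiteA} are of a standard type, see \cite{KLO}. Theorem \ref{thm:lattice} has a separate short proof. Like \cite{HLT}, it combines a symmetry of trajectories with rational approximation on a square-tiled surface. Concave corners were used to prove recurrence of periodic tables in \cite{FrHu}.

\section{Background}

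The positive constants $C,c$ depend only on $d,v,\pi,\kappa,A$.

\subsection{Scattering by one tree}\label{ss:one}

Let $e_1,\dots,e_d$ be the standard basis. A face of a staircase with outward normal $\pm e_i$ lies in the half-space $\{\pm x_i>0\}$. After a ray bounces on it, $|x_i|$ increases, so the ray hits no other face orthogonal to $e_i$. Hence a ray bounces at most $d$ times, and leaves with velocity $gv$, $g\ne\Id$. For a tree of size $s$, all the bounces take place within time $ds$.

By symmetry, $\sigma_g$ is the same for all incoming velocities in $V$. Rays aimed at an outermost face bounce exactly once, so $p_{F_i}>0$ for all $i$. In particular $f<1$.

\subsection{Truncated forests}\label{ss:trunc}

For small $w>0$, let $s(w)$ be the size of the trees with label $w$. The centers of the trees with label in $dw$ have intensity $dw/(\sigma s(w)^{d-1})$. The $s$-neighborhood of a curve of length $T$ has volume at most $C(1+T)s^{d-1}$. So, for an interval $I$ of small labels,
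\begin{equation}\label{eq:meet}
\E\,\#\{\text{trees with label in $I$ meeting the curve}\}\le C(1+T)|I|.
\end{equation}

The forest $\omega^w$ is locally finite, and its billiard flow is defined almost everywhere. By \eqref{eq:meet}, with probability $1-O(w(1+T))$ the trajectory in $\omega^w$ up to time $T$ meets no other tree of $\omega$. It is then a trajectory in $\omega$. This defines $X_t$.

We use two facts about Poisson processes \cite[Chapters 4 and 19]{LaPe}. The first is Mecke's formula: the mean number of ordered $n$-tuples of distinct points which belong to a given set is the product intensity of this set. The second is the following. If $h$ is a bounded function of the trees meeting a fixed ball, then $\E h(\omega^w)$ is locally absolutely continuous for small $w>0$ and, with $s=s(w)$,
\begin{equation}\label{eq:russo}
-\frac{d}{dw}\E h(\omega^w)=\frac1{\sigma s^{d-1}}\iint\E\bigl[h(\omega^w\cup\{z+sP\})-h(\omega^w)\bigr]\,dz\,\pi(dP).
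\end{equation}

\subsection{Unfolding}

Take one copy of the complement of $\omega^w$ for each velocity in $V$, and glue the copies along the faces according to the law of reflection. The billiard flow becomes a linear flow on a flat space. The projection to $\R^d$ does not increase distances. The singularities lie over the \emph{edges}, by which we mean the codimension two faces of trees and the intersections of faces of two different trees.

\subsection{The forest seen from the particle}\label{ss:operators}

Let $m_w$ be the product of the law of $\omega^w$ and the uniform measure on $V$, restricted to the event that the origin lies in no tree. Its mass is between $c$ and $1$. The billiard preserves phase volume and the forest is stationary. Hence $m_w$ is preserved by the flow which moves the particle and translates the forest to keep the particle at the origin. The surface of the trees per unit volume is bounded uniformly in $w$, so the mean number of collisions in time $T$ is at most $CT$.

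Let $Z$ be the generator of this flow, a skew-adjoint operator on $L^2(m_w)$. The group $\Gamma$ acts on $L^2(m_w)$ by commuting self-adjoint involutions. Since reversing the velocity reverses time,
\begin{equation}\label{eq:reversal}
JZJ=-Z.
\end{equation}

Flights preserve $m_w$ too, and can be extended to negative times. Read backwards, a stationary flight is a stationary flight with the same rates. Write
$$S=\sum_{g\in\Gamma'}a_g\,g,\qquad a=\sum_{g\in\Gamma'}a_g,$$
and let $\mathbf v=(\mathbf v_1,\dots,\mathbf v_d)$ denote multiplication by the velocity. The semigroup $\varphi\mapsto\E[e^{i\xi\cdot Y_t}\varphi(\omega^w-Y_t,\dot Y_t)]$, where the mean is over the flips, has generator $Z+i\xi\cdot\mathbf v+S-a$. So if $\tau$ is an independent exponential time of rate $k$,
\begin{equation}\label{eq:G}
\int\E e^{i\xi\cdot Y_\tau}\,dm_w=k\int G\one\,dm_w,\qquad G=(k+a-S-Z-i\xi\cdot\mathbf v)^{-1}.
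\end{equation}

\section{Proof of Theorem \ref{thm:compare}}

In this section $\lambda$ is small, $0<w\le u$, and
$$s=s(w),\qquad r=10ds,\qquad T=\lambda^{-2}.$$
Probabilities and means are taken with respect to $m_w$ and the flips, without normalization. In subsections \ref{ss:regular} and \ref{ss:adding} the rates are arbitrary, subject to $a\le1$ and $k\ge\lambda$.

The hypothesis $(H_A)$ is used only once. Let $\delta=\lambda^{12}$ and $s'=s(w+\delta)$. Since $w+\delta\le2u$, it gives $\delta\le Cu^A\log(s'/s)$. As $u^A=\lambda^{30}$,
\begin{equation}\label{eq:gap}
s\le s/s'\le\exp(-c\lambda^{-18}).
\end{equation}

\subsection{Regular paths}\label{ss:regular}

\begin{defi}
A path $(Y_t)_{0\le t\le T}$ of the flight in $\omega^w$ is \emph{regular} if
\begin{enumerate}[label=\roman*)]
\item it stays at distance greater than $r$ from the edges;
\item at time $0$ and at each flip it is at distance greater than $r$ from the trees, and there is no flip during $[0,r]$;
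\item $|Y_t-Y_0|>r$ for $r<t\le T$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:regular}
The probability that the flight is not regular is at most $C\lambda^{10}$.
\end{lemma}

\begin{proof}
All trees have size at least $s$. So the origin is within $2r$ of the boundary of a tree with probability at most $Cs$. By Mecke's formula, it is within $2r$ of an edge with probability at most
$$Cs^2\Bigl(1+\int_{(s,1]}\frac{d\kappa(x)}{x}\Bigr)\le Cs\,(\delta+s/s').$$
A path which comes within $r$ of an edge stays within $2r$ of it for a time $r$. By stationarity, i) fails with probability at most $CT(\delta+s/s')$, and ii) fails with probability at most $CTs$. Both are $O(\lambda^{10})$.

We turn to iii). Let $n=\lceil\lambda^{-12}\rceil$, and call \emph{event} a collision or a flip. By \eqref{eq:meet} and Markov's inequality, outside a set of probability $CT\delta+CT/n\le C\lambda^{10}$, the flight coincides on $[0,T]$ with the flight in $\omega^{w+\delta}$, and the latter has at most $n$ events. If ii) holds and iii) fails, there is an event before the return. So it is enough to bound the probability that the flight in $\omega^{w+\delta}$ is within $r$ of the origin at some time $t\le T$, after at least one and at most $n$ events.

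The \emph{pattern} of such a return is the initial velocity together with the list of the events before time $t$. For a flip we record $g$. For a collision we record the shape of the tree, the face, and the rank of the tree in the order of first collisions. There are at most $(Cn)^n$ patterns.

Fix a pattern and the sizes of its trees. The remaining \emph{variables} are the flip times and the centers of the trees, and we order them by first appearance. Write the $i$-th coordinate of the position as
$$Y^i_t=\dot Y^i_t\,(t+\ell_i).$$
Initially $\ell_i=0$, and $\ell_i$ changes only when $\dot Y^i$ does. A collision with a face $\{x_i=y\}$ replaces $\ell_i$ by $\ell_i-2y/\dot Y^i$, where $\dot Y^i$ is the incoming component. A flip of this component at time $t'$ replaces $\ell_i$ by $-\ell_i-2t'$. So the final values of the $\ell_i$ are affine functions of the variables. A return forces
\begin{equation}\label{eq:constraint}
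|\ell_i-\ell_j|\le Cr\qquad\text{for all } i,j.
\end{equation}
Every nonzero coefficient of $\ell_i-\ell_j$ is at least $2$ in absolute value.

\begin{claim*}
For every pattern which can occur, some difference $\ell_i-\ell_j$ is a nonconstant function of the variables.
\end{claim*}

Suppose first that there is a flip. The last one is neither $\Id$ nor $J$, so it changes some coordinate $i$ and fixes some coordinate $j$. Its time has coefficient $-2$ in $\ell_i-\ell_j$.

Suppose now that there is no flip. Some component of the velocity is reflected, say the $i$-th, and we may assume that it is positive initially. Among the collisions with faces of outward normal $-e_i$, choose one where $x_i$ is largest. The tree involved is never hit on a face of outward normal $+e_i$. Indeed, such a face has larger $x_i$, and the particle could hit it only after being turned back further still. Hence all the contributions to $\ell_i$ of the $i$-th coordinate of the center of this tree have the same sign. This coordinate does not appear in $\ell_j$ for $j\ne i$. The claim is proved.

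\smallskip

Call \emph{special} the last variable on which this difference depends. Given the earlier variables, a flip time lies in $[0,T]$. The center of a new tree of size $x$ lies in a cylinder of length $CT$ and radius $Cx$ around the current ray, which has volume $CTx^{d-1}$. For the special variable, \eqref{eq:constraint} reduces these bounds to $Cr$ and $CrTx^{d-2}$ respectively.

We apply Mecke's formula, integrating first over the variables, from the last to the first, and then over the sizes. Each ordinary variable contributes at most $CT$. All sizes are at least $s'$, so the special variable contributes at most $CTr/s'$. The sum over the patterns is therefore at most
$$(CnT)^n\,r/s'\le\exp\bigl(C\lambda^{-13}-c\lambda^{-18}\bigr),$$
by \eqref{eq:gap}. This is $O(\lambda^{10})$.
\end{proof}

\subsection{Adding one small tree}\label{ss:adding}

Set
$$M=\sum_{g\ne\Id}p_g\,g.$$
Unlike $S$, this operator includes the reversal, with coefficient $f$.

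\begin{lemma}\label{lem:adding}
For fixed rates, the quantity $\Psi=k\int G\one\,dm_w$ is a Lipschitz function of $w\in(0,u]$, and almost everywhere
$$-\frac{d\Psi}{dw}=k\int G(M-1)G\one\,dm_w+O\bigl(\lambda^8(1+|\xi|)\bigr).$$
\end{lemma}

\begin{proof}
We apply \eqref{eq:russo} to the left side of \eqref{eq:G}, first with $\tau$ and the flips fixed. The added tree has no effect unless it meets the path. So by \eqref{eq:meet} the derivative is at most $C\E(1+\tau)\le C/\lambda$ in absolute value. The trees which cover the origin contribute $O(s)$.

Any other tree $z+sP$ which meets the path is described by the time $t$ of first contact and the point of contact $b\in\partial(sP)$. We have $z=Y_t-b$ and $dz=|\dot Y_t\cdot\mathbf n(b)|\,dt\,db$, where $\mathbf n$ is the normal and $b$ ranges over the faces turned towards the particle. Let $Y^{t,b}$ be the flight with this tree added and the same flips. Let $\chi(t,b)$ be $1$ if $t$ is indeed the time of first contact, and $0$ otherwise. Then $-d\Psi/dw=\E\int_0^\tau I(t)\,dt+O(s)$, where
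$$I(t)=\frac1{\sigma s^{d-1}}\iint\chi(t,b)\bigl(e^{i\xi\cdot Y^{t,b}_\tau}-e^{i\xi\cdot Y_\tau}\bigr)\,|\dot Y_t\cdot\mathbf n(b)|\,db\,\pi(dP).$$

Let $Y^{t,g}$ be the path in $\omega^w$ obtained from $Y$ by multiplying the velocity by $g$ at time $t$, and keeping the same flips afterwards. Set
$$I_0(t)=\sum_{g\ne\Id}p_g\,e^{i\xi\cdot Y^{t,g}_\tau}-e^{i\xi\cdot Y_\tau}.$$
Both $I$ and $I_0$ are bounded by $C$. By the Markov property at time $t$,
$$\E\int_0^\tau I_0(t)\,dt=k\int G(M-1)G\one\,dm_w.$$

Call $t>r$ \emph{good} if the paths $Y^{t,g}$, read from time $t$ on, and the path $Y$, read backwards from time $t$, are all regular. Each of them is a stationary flight. So by Lemma \ref{lem:regular} a given $t>r$ fails to be good with probability at most $C\lambda^{10}$.

Suppose that $t$ is good and $t\le\tau\le T$. Let $B$ be the ball of radius $r$ around $Y_t$. It contains the added tree and meets no tree of $\omega^w$. Before time $t$, the path has visited $B$ only along one radius. Hence $\chi(t,b)=1$ exactly when $b$ is the first point of $sP$ met by a ray coming from infinity. In the integral defining $I(t)$, the pairs $(P,b)$ whose ray leaves with velocity $g\dot Y_t$ therefore have total mass $p_g$.

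Take such a pair. During $[t,t+r]$ the path $Y^{t,b}$ stays in $B$ and has no flip, so it scatters on the added tree as if the tree were alone. At time $t+ds$ it has the same velocity as $Y^{t,g}$, and the two points are at distance at most $2ds=r/5$. This distance is then preserved in the unfolding of $\omega^w$. Indeed, by i) the segment joining the two points meets no singularity, and by ii) it lies in a single copy of the table at each flip. By iii), $Y^{t,b}$ never meets the added tree again. Thus $|Y^{t,b}_\tau-Y^{t,g}_\tau|\le r$, an inequality which is also clear if $\tau<t+ds$. We obtain $|I(t)-I_0(t)|\le r|\xi|$.

The total error is at most
$$C\bigl(r+T\lambda^{10}+\E[\tau;\,\tau>T]+Tr|\xi|\bigr).$$
This is $O(\lambda^8(1+|\xi|))$, by \eqref{eq:gap} and since $k\ge\lambda$.
\end{proof}

\subsection{Reversals change the clock}

We now let the rates depend on a parameter $y\in[0,u]$. Put $\mu=\lambda+y$, and define $a_g(y)$ for $g\in\Gamma'$ by the linear system
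\begin{equation}\label{eq:ode}
a_g'=p_g+\frac f\mu\,a_{Jg},\qquad a_g(0)=0.
\end{equation}
This makes sense because $J\Gamma'=\Gamma'$. The coefficients are nonnegative, so $a_g\ge p_gy$. Define $k=\mu-a$. Summing \eqref{eq:ode} gives $a'=1-f+fa/\mu$. Hence $k'=fk/\mu$, and
$$k(y)=\lambda^{1-f}(\lambda+y)^f.$$
In particular $k\ge\lambda$ and $a\le y$.

\begin{lemma}\label{lem:identity}
With these rates, for every fixed $w$,
$$\frac{d}{dy}\Bigl(k\int G\one\,dm_w\Bigr)=k\int G(M-1)G\one\,dm_w.$$
\end{lemma}

\begin{proof}
We have $G^{-1}=\mu-S-Z-i\xi\cdot\mathbf v$, so $G'=G(S'-1)G$. The system \eqref{eq:ode} says that
$$S'=M-\frac f\mu\,J(\mu-S).$$
The operator $J$ commutes with $S$. It anticommutes with $\xi\cdot\mathbf v$ and, by \eqref{eq:reversal}, with $Z$. Hence $JG^{-1}+G^{-1}J=2J(\mu-S)$ on the domain of $Z$. Multiplying by $G$ on both sides,
$$2\,GJ(\mu-S)G=GJ+JG.$$
Now $J\one=\one$ and $J$ preserves $m_w$, so
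$$\int GJ(\mu-S)G\one\,dm_w=\int G\one\,dm_w.$$
The derivative in the statement is therefore
$$\Bigl(k'-\frac{fk}\mu\Bigr)\int G\one\,dm_w+k\int G(M-1)G\one\,dm_w,$$
and the first term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Let $\Psi(w,y)$ be the quantity \eqref{eq:G} for the forest $\omega^w$ and the rates with parameter $y$. It is Lipschitz on $(0,u]^2$. By Lemmas \ref{lem:adding} and \ref{lem:identity},
$$|\partial_w\Psi+\partial_y\Psi|\le C\lambda^8(1+|\xi|)$$
almost everywhere. Integrating along almost every parallel to the diagonal, and using continuity, we get the same bound for $|\Psi(u,u)-\Psi(w,w)|$.

As $w\to0$, the flip rates tend to $0$ and $k$ tends to $\lambda$. By subsection \ref{ss:trunc}, $\Psi(w,w)$ tends to $\E e^{i\xi\cdot X_\tau}$ multiplied by the probability that the origin lies in no tree. The case $\xi=0$ shows that this probability differs from the mass of $m_u$ by $O(\lambda^8)$. Dividing by these two numbers gives the theorem.
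\end{proof}

\section{Proof of Theorem \ref{thm:finiteA}}\label{s:finiteA}

We first note that Theorem \ref{thm:finiteA} implies Theorem \ref{thm:rate}, on letting $A\to\infty$. The upper bounds follow from the Borel--Cantelli lemma and the inequality $D_t\le t$. For $\beta<(1-f)/2$, Fatou's lemma shows that $D_t\ge t^\beta$ for infinitely many integers $t$ with probability at least $1-\e$, and we let $\beta$ increase to $(1-f)/2$.

In this section $Y$, $k$, $\tau$ and $\tau'$ are as in Theorem \ref{thm:compare}. Norms and scalar products refer to $m_u$, normalized to have mass $1$. We have $a_{F_i}\ge cu$ for all $i$, and
\begin{equation}\label{eq:k}
\lambda^{1-f}u^f\le k\le2\lambda^{1-f}u^f.
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{lem:tail}
For all $R>0$, $\PP(|Y_{\tau'}|>R)\le C\exp(-cR\sqrt{uk})$.
\end{lemma}

\begin{proof}
Fix $i$ and a real $\zeta$, and write $\alpha=a_{F_i}$. The semigroup with weight $e^{\zeta Y^i_t}$ has generator $Z+\zeta\mathbf v_i+S-a$. The operators $\mathbf v_i$ and $F_i$ anticommute, so $(\zeta\mathbf v_i+\alpha F_i)^2\le\zeta^2+\alpha^2$. Since $g-1\le0$ for every $g$,
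$$\zeta\mathbf v_i+S-a\le\zeta\mathbf v_i+\alpha(F_i-1)\le\sqrt{\zeta^2+\alpha^2}-\alpha\le\frac{\zeta^2}{2\alpha}.$$
As $Z$ is skew-adjoint, $\E e^{\zeta Y^i_t}\le e^{t\zeta^2/2\alpha}$. For $\zeta=\pm\sqrt{\alpha k}$ this gives $\E e^{\zeta Y^i_{\tau'}}\le2$, and we conclude by Markov's inequality.
\end{proof}

Let $\beta>\beta_+$ and $R=\lambda^{-\beta}$. By \eqref{eq:k}, $R\sqrt{uk}\ge\lambda^{\beta_+-\beta}$, so $\PP(|Y_{\tau'}|>R)=O(\lambda^8)$. Choose a smooth function $h:\R^d\to[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Theorem \ref{thm:compare} and Fourier inversion give
$$|\E h(X_\tau/R)-\E h(Y_{\tau'}/R)|\le C\lambda^8.$$
Hence $\PP(|X_\tau|>2R)=O(\lambda^8)$.

Take $t=1/\lambda$. If $D_t>2R+1$, the particle spends at least one unit of time in $[0,t]$ outside the ball of radius $2R$. The density of $\tau$ on $[0,t]$ is at least $\lambda/e$. So $\PP(D_t>2t^\beta+1)=O(t^{-7})$. Since $\beta>\beta_+$ is arbitrary, the first point of the theorem follows.

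\subsection{A current through the forest}

Let $\Pi=2^{-d}\sum_{g\in\Gamma}g$ be the average over the velocity. The lower bound needs a divergence-free current which avoids the trees.

\begin{lemma}\label{lem:current}
For every $\e>0$ there is $\rho_0(\e,d,v)>0$ such that, if $\rho\le\rho_0$, then for every $u$ there is a real function $\psi$ in the domain of $Z$ with
$$\Pi Z\psi=0,\qquad\|\psi\|+\|Z\psi\|\le C,\qquad\|\Pi(\mathbf v_1\psi)-\one\|\le\e.$$
\end{lemma}

\begin{proof}
In this proof the constants depend only on $d$ and $v$. We work in the plane spanned by $v$ and $F_2v$, with coordinates $(x,y)\mapsto o+xv+yF_2v$. The offset $o$ is uniform in the parallelogram spanned by these two vectors. Horizontal and vertical segments are traveled with the velocities $\pm v$ and $\pm F_2v$, which belong to $V$.

For $n\in\Z^2$, let $H_n$ be the set of $y\in[0,1]$ such that the segment $n+[0,2]\times\{y\}$ meets no tree of $\omega^u$. Let $K_n$ be the set of $x\in[0,1]$ such that $n+\{x\}\times[0,2]$ meets none. Call $n$ \emph{open} if both sets have measure at least $1/2$, and put $Q_n=n+K_n\times H_n$. Each segment is blocked with probability at most $C\rho$. So $n$ is closed with probability at most $C\rho$. The states of sites at distance greater than $C$ from each other are independent.

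Let $n$ and $n'\in\{n+(1,0),\,n+(0,1)\}$ be open. Choose independent uniform points in $Q_n$ and $Q_{n'}$, and join them by two axis-parallel segments, the first of them parallel to $n'-n$. This path meets no tree. For $v'\in V$, let $\psi_{nn'}(\cdot,v')$ be the density of the mean time which it spends with velocity $v'$. The derivative of this density in direction $v'$ is the density of the starting points of such segments minus the density of their endpoints. The three vertices of the path have densities at most $4$. So $\psi_{nn'}$ and this derivative are bounded by $C$, and
\begin{equation}\label{eq:div}
\sum_{v'\in V}v'\cdot\nabla\psi_{nn'}(\cdot,v')=\frac{\one_{Q_n}}{|Q_n|}-\frac{\one_{Q_{n'}}}{|Q_{n'}|}.
\end{equation}

Next we build a current on the bonds of $\Z^2$. Link two adjacent unit squares if their common side has a closed endpoint. A connected set of $N\ge2$ linked squares has at least $cN$ closed vertices which are far from each other. There are at most $C^N$ connected sets of $N$ squares containing a given square. So, for small $\rho$, the clusters of linked squares are finite, and their sizes have uniformly bounded moments.

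For each square, let $\Theta$ be the mean height of the centers of the squares in its cluster. Let $j_{nn'}$ be the value of $\Theta$ to the left of the bond $nn'$ minus its value to the right. The current $j$ has zero divergence at every site. It vanishes on the bonds with a closed endpoint, and it has bounded fourth moments.

By \eqref{eq:div}, the function $\tilde\psi=\sum j_{nn'}\psi_{nn'}$ satisfies $\sum_{v'}v'\cdot\nabla\tilde\psi(\cdot,v')=0$. Along almost every line of direction $v'$, the function $\tilde\psi(\cdot,v')$ is absolutely continuous and vanishes on the trees. Let $\psi(\omega^u,v')$ be the mean of $\tilde\psi(0,v')$ over $o$. The construction commutes with translations of the plane. So $\psi$ is absolutely continuous along almost every trajectory, vanishing at the collisions, and its derivative is the mean of $v'\cdot\nabla\tilde\psi(0,v')$. Thus $\psi$ is in the domain of $Z$ and has the first two properties.

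If there are no trees, then $j=1$ on horizontal bonds and $j=0$ on vertical ones. The horizontal segments then give a constant current parallel to $v$, and the vertical segments cancel by symmetry. So $\Pi(\mathbf v_1\psi)$ is a nonzero constant in this case, and we divide $\psi$ by this constant. As $\rho\to0$, the measures of $H_n$ and $K_n$ tend to $1$ in probability, uniformly in $u$. Hence $j_{nn'}$ converges in probability, and $\psi_{nn'}$ in $L^1$, to their values without trees. The bound on fourth moments gives $\Pi(\mathbf v_1\psi)\to\one$ in $L^2$.
\end{proof}

\subsection{The lower bound}

Put $\theta=\sqrt{k/u}$. By \eqref{eq:k}, $\theta\le C(\lambda/u)^{(1-f)/2}$. This tends to $0$ like a power of $\lambda$, because $A>30$.

\begin{lemma}\label{lem:fourier}
If $\rho\le\rho_0$ as in Lemma \ref{lem:current}, then for all real $\zeta\ne0$
$$\bigl|\E e^{i\zeta Y^1_{\tau'}}\bigr|\le\e+C\theta\,(1+1/|\zeta|).$$
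\end{lemma}

\begin{proof}
Let $\varphi=kG\one$, with $\xi=\zeta e_1$. Then $|\varphi|\le1$, the characteristic function is $\langle\varphi,\one\rangle$, and
\begin{equation}\label{eq:phi}
k\varphi+(a-S)\varphi-Z\varphi-i\zeta\mathbf v_1\varphi=k\one.
\end{equation}
Pairing with $\varphi$ and taking real parts gives $\langle(a-S)\varphi,\varphi\rangle\le k$. The $F_i$ generate $\Gamma$, so $a-S\ge cu\,(1-\Pi)$. Therefore
$$\|\varphi-\Pi\varphi\|\le C\theta.$$

Now pair \eqref{eq:phi} with $\psi$. Since $\Pi Z\psi=0$, we have $\langle Z\varphi,\psi\rangle=-\langle\varphi-\Pi\varphi,Z\psi\rangle$. Also $(a-S)\varphi=(a-S)(\varphi-\Pi\varphi)$ and $k\le C\theta$. Hence
$$|\zeta|\,|\langle\varphi,\mathbf v_1\psi\rangle|\le C\theta.$$
Finally, $\langle\varphi,\mathbf v_1\psi\rangle$ differs from $\langle\varphi,\Pi(\mathbf v_1\psi)\rangle$ by at most $C\theta$, and the latter differs from $\langle\varphi,\one\rangle$ by at most $\e$.
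\end{proof}

By Theorem \ref{thm:compare}, for $|\zeta|\le1$ the same bound holds for $X^1_\tau$, up to $C\lambda^8$. Esseen's inequality \cite{Es} states that there is an absolute constant $C_0$ such that, for every real random variable $W$ and every $R>0$,
$$\PP(|W|\le R)\le C_0R\int_{-1/R}^{1/R}|\E e^{i\zeta W}|\,d\zeta.$$
Take $R=\lambda^\eta/\theta$, with $\eta>0$ so small that $R\to\infty$. We bound the integrand by $1$ for $|\zeta|\le\lambda^{-\eta/2}\theta$, and by $\e+o(1)$ elsewhere. This gives
$$\PP(|X_\tau|\le R)\le2C_0\e+o(1).$$

Given $t$, choose $\lambda=t^{-1+\eta}$, so that $\PP(\tau>t)\to0$. With probability at least $1-2C_0\e-o(1)$ we have $\tau\le t$ and $|X_\tau|>R$, and then $D_t>R$. The density of $\tau$ is at most $\lambda$. So for small $\e$ and large $t$,
$$\frac1t\int_0^t\E|X_{t'}|^2\,dt'\ge\frac{\E[|X_\tau|^2;\,\tau\le t]}{\lambda t}\ge\frac12\,t^{-\eta}R^2.$$
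Finally $R\ge c\lambda^{\eta-\beta_-}$. Taking $\eta$ small and replacing $\e$ by $\e/(3C_0)$ ends the proof of Theorem \ref{thm:finiteA}. \qed

\section{Proof of Corollary \ref{coro}}

We begin with examples. Let $v$ have equal positive coordinates. Let $P_m$ be the union of the unit cubes centered at the points $n\in\Z^d$ with $\sum|n_i|\le m$. After rescaling, it is a staircase.

\begin{lemma}\label{lem:examples}
For $d=2$, the tree $P_m$ has $f=m/(m+1)$. For $d=3$, it has $f\ge1/2-o(1)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Call \emph{notch} a unit cube centered at a point $n\in\Z^d$ with all $n_i<0$ and $\sum|n_i|=m+1$. Its $d$ upper faces belong to $P_m$. A ray aimed at one of these faces reaches it without obstruction. All its coordinates move at the same speed, so it bounces on all $d$ faces before leaving the notch, and is reversed.

For $d=2$ there are $m$ notches. Each has width $2$ in the coordinate $x_2-x_1$, and $P_m$ has width $2m+2$. The remaining rays hit an outermost face and are not reversed. For $d=3$ there are $\binom m2$ notches, each of cross-section $\sqrt3$. The cross-section of $P_m$ is asymptotic to that of the octahedron $\{\sum|x_i|\le m\}$, which is $\sqrt3\,m^2$.
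\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
In the plane, mixing $P_m$ with the square $P_0$ gives every $f\in[0,m/(m+1)]$. The first point follows from Theorem \ref{thm:rate}.

Suppose that $f>1-2/d$, and choose $\beta$ with $(1-f)/2<\beta<1/d$. By Theorem \ref{thm:rate}, stationarity and Fubini's theorem, in almost every forest almost every trajectory satisfies $D_t\le t^\beta$ for large $t$. The time-one map is injective and preserves phase volume, since it agrees with that of $\omega^w$ on sets which increase to full measure.

Suppose that this map has a wandering set of positive volume. Passing to a subset, we may assume that the set is bounded and that $D_t\le t^\beta$ on it for all $t\ge t_0$. Its first $N$ images are disjoint and have equal volumes. They lie in a region of volume $O(N^{\beta d})=o(N)$, a contradiction. So the map is conservative, and the flow is recurrent. For $d=3$, Lemma \ref{lem:examples} provides trees with $f>1/3$. At small density their diffusion rate $(1-f)/2$ is positive.
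\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}

Rescale time so that the velocities are $(\pm1,\pm\alpha)$, with $\alpha$ irrational. Send the point $(x,y)$ with velocity $(\epsilon_1,\epsilon_2\alpha)$ to $(\epsilon_1x,\epsilon_2y)\bmod\Z^2$. This makes the unfolded table a covering of the torus, branched only over $0$, on which the flow has velocity $(1,\alpha)$.

A concave corner, where the table has angle $\pi/2$, unfolds to a point of angle $2\pi$. Such corners have positive density on the unbounded components. Indeed, we can remove all trees from a large box which meets such a component, and then create a corner in the middle of the box. These local changes take an event of positive probability to another one.

Let $q$ be the denominator of a convergent of $\alpha$. For $0<|j|<q$, the distance from $j\alpha$ to $\Z$ exceeds $1/(2q)$. So the parallelogram
$$\mathcal R=\{\,t(1,\alpha)+(0,y):\ |t|<q/2,\ |y|<1/(4q)\,\}$$
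embeds in the torus. It lifts isometrically around each concave corner, and the lifts for different corners are disjoint. Reversal of the velocity fixes the corner and acts on the lift as $-\Id$. Hence opposite points of the lift have the same position in the table.

Consider a trajectory which starts in the part $-q/4\le t\le-q/8$ of a lift. It crosses the segment $t=0$ at a time $t_0\in[q/8,q/4]$. By the symmetry above,
$$|X_{t_0+h}-X_{t_0-h}|\le1/(2q)\qquad\text{for } 0\le h\le q/8.$$
These starting points have area $1/16$ for each concave corner, and lie in the same component as the corner. By stationarity, their probability is bounded below by some $c>0$ which does not depend on $q$.

Suppose that $(X_{Tt}/b_T)$ converges in law to a process $B$. Letting $T=q\to\infty$, we find that with probability at least $c$ there is $t_0\in[1/8,1/4]$ such that $B_{t_0+h}=B_{t_0-h}$ for all $0\le h\le1/8$. Then the position of $B$ at some rational time is visited again later. For a nondegenerate planar Brownian motion this has probability zero, because points are polar. \qed

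\section*{Appendix: a picture}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\filldraw[fill=black!12,very thick]
(-1.5,-0.5)--(-0.5,-0.5)--(-0.5,-1.5)--(0.5,-1.5)--(0.5,-0.5)--(1.5,-0.5)--
(1.5,0.5)--(0.5,0.5)--(0.5,1.5)--(-0.5,1.5)--(-0.5,0.5)--(-1.5,0.5)--cycle;
\draw[->,thick,red] (-3.2,-2.7)--(-1,-0.5)--(-0.5,-1)--(-2.7,-3.2);
\draw[->,thick,blue,dashed] (-3.2,-1.6)--(-1.5,0.1)--(-3,1.6);
\end{tikzpicture}
\caption{The Greek cross $P_1$ and slope $1$. Half of the rays are reversed (solid) and half are deflected (dashed). The diffusion rate given by Theorem \ref{thm:rate} is $1/4$.}
\end{figure}

\end{document}
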